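\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{setup}[prop]{Setup}
\newtheorem{quest}[prop]{Question}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{keyex}{Key Example}

\DeclareMathOperator{\scl}{scl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}

\title{Optimal bounds for the simplicial volume\\ of one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heuer and L\"oh proved that the simplicial volume of a one-relator group~$G_r$ is less than $4\scl(r)$, and that it is at least $(1-6/N)\cdot 4\scl(r)$ if $r$ is an $N$-th power or satisfies~$C'(1/N)$. They left open whether $\|G_r\|\le 4\scl(r)-2$ always holds.

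We show that this inequality is false and find the correct one for high powers and small cancellation relators. If $r$ is an $N$-th power with $N\ge7$ or satisfies~$C'(1/14)$, then $\|G_r\|\le 4\scl(r)-1$, and the constant~$1$ is optimal in both classes. For arbitrary relators we prove $\|G_r\|\le 4\scl(r)-1/2$. For $N$-th powers we also replace the factor $1-6/N$ by the optimal factor $1-1/N$.
\end{abstract}

\section{Introduction}

Let $F(S)$ be a free group and let $r$ be a non-trivial element of its commutator subgroup~$F(S)'$. The second homology of the one-relator group $G_r=\langle S\mid r\rangle$ is infinite cyclic, with a generator~$\alpha_r$ given by the relator. Heuer and L\"oh~\cite{HL} defined the \emph{simplicial volume}~$\|G_r\|$ as the $l^1$-semi-norm of~$\alpha_r$. They compared it with the \emph{stable commutator length}~$\scl(r)$ of~$r$ in~$F(S)$.

Both invariants measure the Euler characteristic of surfaces per unit of degree. The surfaces are closed for~$\|G_r\|$, and they are bounded by powers of~$r$ for~$\scl(r)$. One passes from the second kind to the first by capping off the boundary.

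\begin{keyex}[capping off]
Suppose that a surface computing $\scl(r)$ has $n$~boundary components, each of degree one. Capping off raises its Euler characteristic by~$n$, and this gives $\|G_r\|\le 4\scl(r)-2$. For surface relators equality holds. A boundary component of high degree, however, still receives only one disc.
\end{keyex}

Heuer and L\"oh showed that $\|G_r\|<4\scl(r)$ for all~$r$ \cite[Corollary~3.12]{HL}. For $N\ge7$ they proved
\begin{equation}\label{eq:HL}
\Bigl(1-\frac6N\Bigr)\cdot 4\scl(r)\le\|G_r\|<4\scl(r)
\end{equation}
if $r$ is an $N$-th power or satisfies~$C'(1/N)$ \cite[Theorems~4.7 and~4.9]{HL}. They also found a relator with $\|G_r\|<4\scl(r)-2$, and Semidetnov~\cite{Sem} recently found another. The opposite direction was left open:

\begin{quest}[{\cite[after Question~1.2]{HL}}]\label{q:main}
Does $\|G_r\|\le 4\scl(r)-2$ hold for every non-trivial $r\in F(S)'$?
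\end{quest}

We answer this in the negative and sharpen both sides of~\eqref{eq:HL}.

\subsection*{Upper bounds}

\begin{theorem}[upper bounds; Section~\ref{sec:upper}]\label{thm:A}
Let $r\in F(S)'$ be non-trivial.
\begin{enumerate}
\item We have $\|G_r\|\le 4\scl(r)-\frac12$.
\item If $r$ satisfies~$C'(1/14)$, or is an $N$-th power with $N\ge7$, then
\[ \|G_r\|\le 4\scl(r)-1. \]
\end{enumerate}
\end{theorem}

The proof averages simplices, in the spirit of Gromov's diffusion of chains~\cite{Gro}. Each cap is replaced by a random point of the relator, and a triangle degenerates when two of its vertices choose the same point.

\subsection*{Optimality}

\begin{theorem}[optimality; Sections~\ref{sec:lower} and~\ref{sec:constr}]\label{thm:B}
Let $N,M\ge1$ be integers and let $\epsilon>0$. There are a finite set~$S$ and an element $s\in F(S)'$, satisfying~$C'(1/M)$ and not a proper power, such that $r=s^N$ satisfies
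\[ \|G_r\|>4\scl(r)-1-\epsilon. \]
\end{theorem}

In particular, the inequality of Question~\ref{q:main} fails for torsion-free hyperbolic one-relator groups, and for $N$-th powers with any given~$N$. The obstruction is arithmetic. In our examples the efficient surfaces are assembled from pieces of one length~$d$, while $|r|\equiv1 \bmod d$. Hence every disc needs an extra side.

\subsection*{Proper powers}

\begin{theorem}[proper powers; Section~\ref{sec:powers}]\label{thm:C}
Let $N\ge1$ and let $r\in F(S)'$ be a non-trivial $N$-th power. Then
\[ \|G_r\|\ge\Bigl(1-\frac1N\Bigr)\cdot4\scl(r), \]
with equality for $r=[a,b]^N$.
\end{theorem}

This is a short application of the method of Duncan and Howie~\cite{DH}, in the form given to it by Louder and Wilton~\cite{LW}. The three theorems together give the best possible version of~\eqref{eq:HL} for powers.

\begin{corollary}
Let $N\ge7$. Every non-trivial $N$-th power $r\in F(S)'$ satisfies
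\[ \Bigl(1-\frac1N\Bigr)\cdot4\scl(r)\le\|G_r\|\le4\scl(r)-1. \]
Neither the factor $1-1/N$ nor the constant~$1$ can be increased.
\end{corollary}

For small cancellation relators, the number~$6$ in~\eqref{eq:HL} cannot be lowered (Remark~\ref{rmk:six}).

\subsection*{A follow-up question}

We do not determine the optimal constant for \emph{arbitrary} relators. By Theorems~\ref{thm:A} and~\ref{thm:B}, the infimum of $4\scl(r)-\|G_r\|$ over all relators lies in~$[1/2,1]$.

\begin{quest}
Does $\|G_r\|\le4\scl(r)-1$ hold for every non-trivial $r\in F(S)'$?
\end{quest}

\subsection*{Organisation of this article}

Section~\ref{sec:prelims} collects the descriptions of the two invariants that we need. Theorem~\ref{thm:A} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:C} in Section~\ref{sec:powers}. Section~\ref{sec:lower} bounds $\|G_r\|$ from below in terms of the subwords of~$r$. In Section~\ref{sec:constr} we construct relators to which this bound applies and deduce Theorem~\ref{thm:B}.

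\section{Preliminaries}\label{sec:prelims}

Throughout, $S$ is finite, $F=F(S)$, and $r\in F'$ is non-trivial and cyclically reduced. We write $P_r$ for the presentation complex. A word \emph{occurs} in a cyclic word if it is a subword of a positive power of it. The \emph{corners} of a cyclic word are the gaps between consecutive letters. As in~\cite{HL}, the condition $C'(1/N)$ means that distinct cyclic conjugates of~$r^{\pm1}$ have no common prefix longer than~$|r|/N$.

\subsection{Stable commutator length via fatgraphs}

A \emph{fatgraph} is a finite graph thickened to an oriented surface. We label its oriented edges by words, possibly empty, with inverse labels for opposite orientations. It \emph{bounds $r$ with degree~$n$} if the boundary components spell positive powers of~$r$ without cancellation, with exponents adding up to~$n$.

\begin{prop}[\cite{Cul,Cal,CalRat}]\label{prop:scl}
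Let $Y$ be a compact oriented surface without disc or sphere components, mapped to the rose on~$S$. If its boundary components represent powers of~$r$ with exponent sum~$n$, then $2|n|\scl(r)\le-\chi(Y)$. Equality holds for some fatgraph that bounds~$r$ with positive degree.
\end{prop}

By inserting edges with empty labels we may take this fatgraph to be trivalent. It then has $-2\chi(Y)=4n\scl(r)$ vertices.

\subsection{Simplicial volume via cocycles}

By duality~\cite{Gro}, $\|G_r\|$ is the supremum of $|\langle c,\alpha_r\rangle|$ over all alternating $G_r$-invariant cocycles $c\colon G_r^3\to[-1,1]$. The next lemma is a version of \cite[Proposition~3.15]{HL}. Bars denote images in~$G_r$.

\begin{lemma}\label{lem:phi}
For such a cocycle~$c$ there are an antisymmetric $F$-invariant function $\phi\colon F^2\to\R$ and a number $\kappa=\pm\langle c,\alpha_r\rangle$ with
\[ c(\bar x,\bar y,\bar z)=\phi(x,y)+\phi(y,z)+\phi(z,x),\qquad \phi(x,yk)=\phi(x,y)+\kappa \]
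for all $x,y,z\in F$ and all conjugates~$k$ of~$r$.
\end{lemma}

\begin{proof}
Since $H^2(F;\R)=0$, there is a function~$\phi$ satisfying the first identity. Let $k$ lie in the normal closure of~$r$. Evaluating on $(x,y,yk)$ and on $(e,k,ky)$, where $c$ vanishes, gives
\[ \phi(x,yk)=\phi(x,y)+\phi(e,k),\qquad \phi(e,ky)=\phi(e,k)+\phi(e,y). \]
So $k\mapsto\phi(e,k)$ is a conjugation-invariant homomorphism. Up to sign, it corresponds to the class of~$c$ under Hopf's formula. Put $\kappa=\phi(e,r)$.
\end{proof}

\subsection{Simplicial volume via reduced diagrams}

We use $2$-complexes~$X$ that are obtained by attaching one $2$-cell along a loop representing~$r$ to a complex that collapses to the rose. Thus $X\simeq P_r$.

A \emph{diagram} over~$X$ is a cellulated closed oriented surface~$\Sigma$ with a combinatorial map to~$X$. The faces over the attached cell are called \emph{discs}. If $n^+$ discs preserve and $n^-$ discs reverse the orientation, the \emph{degree} is $n=n^+-n^-$. The diagram is \emph{reduced} if no two faces are mirror images across a common edge, that is, if they never cover the same cell and read the same boundary path starting from that edge.

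\begin{lemma}\label{lem:diagrams}
Let $\Theta\ge0$. If $-\chi(\Sigma)\ge\Theta|n|$ for all reduced diagrams over~$X$, then $\|G_r\|\ge2\Theta$.
\end{lemma}

\begin{proof}
By \cite[Proposition~3.11]{HL}, $\|G_r\|$ is the infimum of $-2\chi/|n|$ over maps of non-zero degree~$n$ from closed surfaces of positive genus to~$BG_r$. Such a map can be homotoped into $P_r\simeq X$. Now apply the standard reduction~\cite{Ols,DH}: make the map transverse, cancel mirror pairs, compress the regions that are not discs, and discard the components without faces. This gives a reduced diagram of the same degree, and its value of~$-\chi$ is at most that of the original surface.
\end{proof}

\section{Upper bounds by averaging}\label{sec:upper}

\subsection{Couplings}

\begin{setup}\label{setup:Y}
Let $Y$ be a trivalent fatgraph that bounds~$r$ with degree~$n$ and has $4n\scl(r)$ vertices. Parametrise the cyclic word~$r$ by $C=\R/\Z$, giving all letters the same length, and let $\lambda$ be Lebesgue measure on~$C$. The boundary of~$Y$ then covers~$C$. Write $|e|$ for the length of an edge~$e$ in this normalisation, so that $\sum_e|e|=n/2$.

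Three strands $u,v,w$ of~$\partial Y$ pass through each vertex, and two strands run along each edge. We give each strand~$u$ its own copy~$C_u$ of~$C$. If $u,v$ run along~$e$, they cover arcs $I_u\subset C_u$ and $I_v\subset C_v$ of length~$|e|$. The edge identifies these arcs by an orientation-reversing isometry. A pair $(t_u,t_v)\in I_u\times I_v$ is \emph{matched} if its entries correspond under this isometry.
\end{setup}

\begin{defn}[coupling]
A \emph{coupling} assigns to each vertex~$x$ of~$Y$ a probability measure~$P_x$ on $C_u\times C_v\times C_w$. For each edge, the measures at its two ends must induce the same measure on the product of the two circles of that edge.
\end{defn}

\begin{prop}[averaging]\label{prop:avg}
For every coupling,
\[ n\,\|G_r\|\le\sum_xP_x(\text{none of the three pairs is matched}). \]
\end{prop}

\begin{proof}
Let $c,\phi,\kappa$ be as in Lemma~\ref{lem:phi}. Choose an equivariant map from the Cayley tree to~$F$ that fixes the vertices and sends each open edge to one of its endpoints. Lift a vertex~$x$ of~$Y$ to the universal cover. Each strand~$u$ through it becomes a line in the tree, which we parametrise by~$\R$ compatibly with~$C_u$. This gives a map $g_u\colon\R\to F$ such that $g_u(t)^{-1}g_u(t+1)$ is always a conjugate of~$r$. Let $p_u\in\R$ be the parameter of the vertex. The function
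\[ \Phi_{x,uv}(t,t')=\phi\bigl(g_u(t),g_v(t')\bigr)+\kappa\,(t-p_u)-\kappa\,(t'-p_v) \]
has period~$1$ in both variables. It therefore descends to $C_u\times C_v$, and it does not depend on the chosen lifts.

Order the strands so that $u$ leaves~$x$ along the edge on which $v$ arrives, and so on cyclically. Then
\[ \Phi_{x,uv}+\Phi_{x,vw}+\Phi_{x,wu}=c(\bar g_u,\bar g_v,\bar g_w). \]
At the other end~$x'$ of the edge~$e$ between $u$ and~$v$, the parameters are $p_u+|e|$ and $p_v-|e|$, and the strands appear in the opposite order. Hence $\Phi_{x,uv}(t,t')+\Phi_{x',vu}(t',t)=2\kappa|e|$. Integrating and summing, we get
\[ \sum_x\int c(\bar g_u,\bar g_v,\bar g_w)\,dP_x=\sum_e2\kappa|e|=n\kappa. \]
If a pair is matched, two of the arguments of~$c$ agree in~$G_r$, so the integrand vanishes. Otherwise its absolute value is at most~$1$.
\end{proof}

\begin{lemma}[edge lengths]\label{lem:short}
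If $r$ is an $N$-th power, where $N\ge1$, then $|e|\le1/(2N)$ for all edges~$e$. If $r$ satisfies~$C'(1/14)$, then $|e|\le1/14$.
\end{lemma}

\begin{proof}
The label of~$e$ and its inverse both occur in~$r$, which gives the second statement. If $r=s^N$, the two occurrences correspond under a reflection of the cyclic word~$s$. This reflection has two antipodal fixed points. Neither lies in the interior of an occurrence, because $s$ is cyclically reduced and no letter is its own inverse. So the label has length at most~$|s|/2$.
\end{proof}

\subsection{Arbitrary relators}

We use the min-wise sampling of Broder~\cite{Bro}.

\begin{proof}[Proof of Theorem~\ref{thm:A}.1]
At a vertex~$x$, glue the three circles along the three pairs of arcs. By Lemma~\ref{lem:short}, the two arcs on each circle have disjoint interiors. Let points arrive on the resulting space according to a Poisson process of unit rate. Let $t_u$ be the first point to arrive on~$C_u$, and similarly for $v$ and~$w$. Let $P_x$ be the law of $(t_u,t_v,t_w)$.

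The law of $(t_u,t_v)$ depends only on $C_u\cup C_v$ with its gluing along the edge~$e$, so this is a coupling. The pair is matched with probability $|e|/(2-|e|)\ge|e|/2$. The three matching events at~$x$ are disjoint up to null sets. Each edge has two ends, so Proposition~\ref{prop:avg} gives
\[ n\|G_r\|\le4n\scl(r)-\sum_e|e|=4n\scl(r)-\frac n2.\qedhere \]
\end{proof}

\subsection{Short edges}

\begin{prop}[perfect coupling]\label{prop:perfect}
In Setup~\ref{setup:Y}, suppose that $|e|\le1/14$ for all edges. Then there is a coupling such that, at each vertex, the probability that some pair is matched is the sum of the lengths of the three edges.
\end{prop}

\begin{proof}
For a strand~$u$ at a vertex~$x$, let $\nu_u$ be the uniform probability measure on the points of~$C_u$ at distance at least~$1/7$ from the position of~$x$. Call a point \emph{far} if this distance is at least~$3/14$, and let $\eta_u$ be the uniform probability measure on the far points. The densities of $\nu_u$ and $\eta_u$ are $7/5$ and~$7/4$. We write $\lambda_J$ for the restriction of~$\lambda$ to an arc~$J$.

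\emph{Measures for the edges.} Let $e$ have strands $u,v$ and ends $x,x'$. Let $B\subset C_u$ and $A\subset C_v$ be the arcs covered by the other two edges at~$x$, with lengths $b$ and~$a$. Define $B',A',b',a',\nu'_u,\nu'_v$ in the same way at~$x'$. Put
\begin{align*}
\xi_u&=\lambda-\lambda_B-\lambda_{I_u}-\lambda_{B'}-a\nu_u-a'\nu_u',\\
\xi_v&=\lambda-\lambda_A-\lambda_{I_v}-\lambda_{A'}-b\nu_v-b'\nu_v'.
\end{align*}
The measures $\nu_u,\nu_u'$ vanish on $B\cup I_u\cup B'$, and elsewhere $\xi_u$ has density at least~$4/5$. The same holds for~$v$. So $\xi_u$ and $\xi_v$ are positive measures, both of mass $z=1-|e|-a-a'-b-b'$.

Let $M_{uv}$ be the uniform measure of mass~$|e|$ on the matched pairs, and set
\begin{align*}
Q_{uv}&=\lambda_{B'}\otimes\nu'_v+\nu'_u\otimes\lambda_{A'}+\tfrac1z\,\xi_u\otimes\xi_v,\\
\Pi_e&=M_{uv}+\lambda_B\otimes\nu_v+\nu_u\otimes\lambda_A+Q_{uv}.
\end{align*}
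Then $\Pi_e$ is a probability measure, and its definition is symmetric in $x$ and~$x'$. The marginal of~$Q_{uv}$ on~$C_u$ is
\[ \mu_u=\lambda-\lambda_B-\lambda_{I_u}-a\nu_u. \]
This is also the marginal of the corresponding measure~$Q_{uw}$ at~$x$. The mass of~$\mu_u$ is $1-\sigma$, where $\sigma=a+b+|e|\le3/14$.

\emph{Measures for the vertices.} With sums running over the cyclic permutations of $(u,v,w)$, define
\begin{align*}
P^0&=\sum Q_{uv}\otimes\eta_w-\sum\mu_u\otimes\eta_v\otimes\eta_w+(1-\sigma)\,\eta_u\otimes\eta_v\otimes\eta_w,\\
P_x&=\sum M_{uv}\otimes\nu_w+P^0.
\end{align*}
The marginal of~$P^0$ on $C_u\times C_v$ is~$Q_{uv}$, so that of~$P_x$ is~$\Pi_e$. The measure $P^0$ is absolutely continuous, and the first sum in~$P_x$ has mass~$\sigma$. It remains to show that $P^0\ge0$.

\emph{Positivity.} We identify measures with their densities. We claim that
\begin{equation}\label{eq:78}
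Q_{uv}(t,t')\ge\tfrac78\qquad\text{if $t\notin B\cup I_u$ and $t'$ is far.}
\end{equation}
A far point~$t'$ lies in the supports of both $\nu_v$ and~$\nu'_v$. If $t\in B'$, the density is therefore~$7/5$. Otherwise put $\alpha=a+a'$ and $\beta=b+b'$. The density is then at least
\[ \frac{(1-\frac75\alpha)(1-\frac75\beta)}{1-\alpha-\beta}. \]
The expression $8(1-\frac75\alpha)(1-\frac75\beta)-7(1-\alpha-\beta)$ is affine in each variable. At the corners of $[0,\frac17]^2$ it takes the positive values $1,\frac25,\frac25,\frac3{25}$. This proves~\eqref{eq:78}. In particular, $Q_{uv}(t,t')\ge\frac78\mu_u(t)$ for all~$t$ whenever $t'$ is far. The same estimates hold for every ordered pair of strands.

If at most one coordinate is far, the negative terms of~$P^0$ vanish. If exactly $t_v$ and $t_w$ are far, the density of~$P^0$ is at least
\[ \mu_u(t_u)\Bigl(2\cdot\frac78\cdot\frac74-\Bigl(\frac74\Bigr)^2\Bigr)=0. \]
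If all three are far, then $\sum\mu_u(t_u)=3-\frac75\sigma$. The density, multiplied by~$(4/7)^3$, is then at least
\[ 3\cdot\frac78\cdot\frac{16}{49}-\frac47\Bigl(3-\frac75\sigma\Bigr)+1-\sigma=\frac17-\frac\sigma5>0.\qedhere \]
\end{proof}

Inclusion--exclusion formulas like the one for~$P^0$ are familiar from the study of measures with prescribed pairwise marginals; compare~\cite{GKZ}.

\begin{proof}[Proof of Theorem~\ref{thm:A}.2]
By Lemma~\ref{lem:short}, Proposition~\ref{prop:perfect} applies. Proposition~\ref{prop:avg} then gives $n\|G_r\|\le4n\scl(r)-2\sum_e|e|=4n\scl(r)-n$.
\end{proof}

\section{Proper powers}\label{sec:powers}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Increasing $N$ if necessary, we may write $r=s^N$ with $s$ cyclically reduced and not a proper power. By \cite[Lemma~16]{LW}, the loop~$s$ has a \emph{stacking}. This is a continuous height function on the circle that separates any two points with the same image in the rose.

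Let $\Sigma$ be a reduced diagram over~$P_r$ with $f$~faces and degree~$n$. Let $Y$ be a regular neighbourhood of its $1$-skeleton, and pull the height function back to~$\partial Y$. The two sides of an edge correspond to different positions in~$s$, since $\Sigma$ is reduced. So one side is strictly higher than the other along the whole closed edge.

Call a corner of a face \emph{switching} if the face is on the higher side of one adjacent edge and on the lower side of the other. At a vertex of valence~$k$, a highest and a lowest corner are not switching, so at most $k-2$ corners are. The boundary of each face passes $N$~times through a chosen maximum and a chosen minimum of the height, alternately. So it has at least $2N$ switching corners. Summing over the vertices gives $Nf\le-\chi(Y)$. By Proposition~\ref{prop:scl},
\[ -\chi(\Sigma)=-\chi(Y)-f\ge\Bigl(1-\frac1N\Bigr)\bigl(-\chi(Y)\bigr)\ge\Bigl(1-\frac1N\Bigr)\cdot2|n|\scl(r). \]
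Lemma~\ref{lem:diagrams} gives the inequality.

For $r=[a,b]^N$ we have $4\scl(r)=2N$, and $G_r$ is the group of a torus with one cone point of order~$N$. A closed surface covering this orbifold with $D$~sheets has $-\chi=D(1-1/N)$ and degree~$D/N$. Hence $\|G_r\|\le2N-2$, and equality holds.
\end{proof}

\begin{rmk}[small cancellation]\label{rmk:six}
Take a trivalent fatgraph of genus $h\ge2$ with one boundary component, and label its edges by distinct letters. Its boundary word~$r$ has length $N=12h-6$ and satisfies~$C'(1/N)$. In a suitable basis it is the surface relator of genus~$h$. Thus $\|G_r\|=4h-4$ and $4\scl(r)=4h-2$, so the lower bound in~\eqref{eq:HL} is attained.
\end{rmk}

\section{A lower bound from subwords}\label{sec:lower}

The following graphs come from symbolic dynamics~\cite{BDD}.

\begin{defn}[extension graphs]
Given a finite family of cyclically reduced words, its \emph{language}~$\Lc$ consists of the words that occur in it and their inverses. For a non-empty word $w\in\Lc$, the \emph{extension graph}~$E(w)$ is bipartite. Its vertices are the left extensions $xw\in\Lc$ and the right extensions $wy\in\Lc$ by one letter. It has an edge between $xw$ and~$wy$ if $xwy\in\Lc$.

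The \emph{Whitehead graph}~$W$ is the simple graph on the letters with an edge $\{x^{-1},y\}$ whenever $xy\in\Lc$. An occurrence of a word is \emph{repeated} if the same word also occurs at another position.
\end{defn}

\begin{prop}\label{prop:lower}
Let $d\ge2$, $g\ge3d$ and $q\ge6$. Let $s\in F'$ be cyclically reduced, let $r=s^N$, and put $L=|r|$. Assume the following.
\begin{enumerate}
\item[(a)] No word of length $d+1$ occurs in~$s$ together with its inverse.
\item[(b)] At most $|s|/(4d)$ of the occurrences of words of length $d+1$ in~$s$ are repeated.
\item[(c)] The graph $E(w)$ has girth at least~$g$ whenever $1\le|w|\le d-1$.
\item[(d)] The graph $W$ has girth at least~$q$.
\item[(e)] We have $L\equiv1\bmod d$ and $L\ge12d$.
\end{enumerate}
Then $\|G_r\|\ge2\Theta$, where
\[ \Theta=\frac Ld\Bigl(\frac12-\frac1q\Bigr)+\Bigl(1-\frac1d\Bigr)\theta-1,\qquad\theta=\frac12-\frac1q-\frac dg. \]
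\end{prop}

The proof takes up the rest of this section. We may assume that every generator appears in~$s$.

\subsection{The complex of subwords}

We build a complex~$X$ from the words of~$\Lc$, taken up to inversion.
\begin{itemize}
\item Each word~$w$ with $0\le|w|\le d$ gives a vertex of \emph{height}~$|w|$. If $w$ is non-empty, two edges descend from it. They correspond to deleting the first and the last letter.
\item Each word $xuy$ of length at most~$d$, where $x,y$ are letters, gives a square. It has a \emph{top} corner at~$xuy$, \emph{side} corners at $xu$ and~$uy$, and a \emph{bottom} corner at~$u$.
\item Each word $xuy$ of length $d+1$ gives a \emph{horizontal} edge from $xu$ to~$uy$. It also gives a triangle with side corners at $xu$ and~$uy$ and a bottom corner at~$u$.
\end{itemize}
Working from the top down, this complex collapses to the part of height at most~$1$, which is the subdivided rose. The consecutive subwords of length $d+1$ of~$r$ form a horizontal loop with $L$~edges that represents~$r$. Attaching a disc along this loop gives~$X$. We count the corners of the disc as bottom corners.

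The link of the vertex of height~$0$ is~$W$. At a vertex~$w$ of positive height there are two descending half-edges. We call the other half-edges \emph{ascending}; they correspond to the left and right extensions of~$w$. The corners at~$w$ are as follows.
\begin{itemize}
\item Each ascending half-edge lies in exactly one side corner. These corners join the left extensions to one descending half-edge and the right extensions to the other.
\item Each bottom corner joins a left extension to a right extension. If $|w|<d$, the bottom corners form the graph~$E(w)$.
\item If $|w|\ge2$, there is one top corner, and it joins the descending half-edges. If $|w|=1$, there is none.
\end{itemize}

\subsection{Counting in a reduced diagram}

Let $\Sigma$ be a reduced diagram over~$X$. Reversing its orientation if necessary, assume $n^-\le n^+$, and put $f=n^++n^-$. A horizontal edge of~$\Sigma$ cannot lie between two triangles. Call it a \emph{ridge} if it lies between two discs, and let $k$ be the number of ridges. By~(a), the discs at a ridge have opposite signs. As $\Sigma$ is reduced, they read the edge at different positions of~$s$. So (b) gives
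\begin{equation}\label{eq:ridges}
k\le n^-L/(4d).
\end{equation}

Let $v$ be a vertex of~$\Sigma$ with $2m(v)$ side corners, $b(v)$ bottom corners and $t(v)$ top corners. Since $\Sigma$ is reduced, two side corners never meet along an ascending half-edge, and two top corners are never adjacent. If $m(v)\ge1$, the side corners therefore separate $m(v)$ non-empty runs of bottom corners from $m(v)$ gaps, and each gap contains at most one top corner. If $m(v)=1$ and $t(v)=0$, the run of bottom corners has even length. If $m(v)=0$, all corners at~$v$ are bottom corners. Consequently
\begin{equation}\label{eq:local}
b(v)-2m(v)+t(v)\ge-2\bigl(m(v)-1\bigr)\qquad\text{if }m(v)\ge1.
\end{equation}

Let $I_j$ be the sum of $m(v)-1$ over the vertices of height~$j$ with $m(v)\ge1$, and let $I=\sum_jI_j$. For $j<d$, let $M_j$ be the number of vertices of height~$j$ with $m(v)=0$. Put $M_d=0$ and $M=\sum_{j\ge1}M_j$.

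\begin{claim}\label{cl:euler}
We have $\chi(\Sigma)\le f+M_0+M-I$.
\end{claim}

\begin{proof}
We measure angles in full turns. Give the angle~$1/2$ to the side corners of squares and to the corners of discs. Give the angle~$1/4$ to the side corners of triangles, and $0$ to all other corners. Squares and triangles are then flat, and each disc has curvature~$1$. A vertex of height less than~$d$ has curvature $1-m(v)$. A vertex of height~$d$ has curvature $1-(m(v)+b(v))/2$. This is at most $1-m(v)$, and it is at most~$0$ if $m(v)=0$. Now apply the combinatorial Gau\ss--Bonnet formula.
\end{proof}

\begin{claim}\label{cl:linear}
We have $qM_0\le2I+2k$ and $gM\le2dI+2(d+1)k-fL$.
\end{claim}

\begin{proof}
For $1\le j\le d$, let $a_j$ be the number of faces with side corners at height~$j$. Put $a_0=0$ and $a_{d+1}=fL$, so that $a_{d+1}-a_d=2k$. At height $j\ge1$ there are $a_{j+1}$ bottom corners, $2a_j$ side corners and $a_{j-1}$ top corners. A vertex counted by~$M_j$ gives a non-backtracking closed path in an extension graph, or in~$W$ if $j=0$. By (c), (d) and~\eqref{eq:local}, we obtain $qM_0\le a_1$ and
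\[ \Delta_j:=a_{j+1}-2a_j+a_{j-1}\ge gM_j-2I_j\qquad(1\le j\le d). \]
The claim follows from the identities
\[ \sum_{j=1}^d\Delta_j=2k-a_1,\qquad\sum_{j=1}^dj\Delta_j=2dk-a_d=2(d+1)k-fL.\qedhere \]
\end{proof}

The next estimate is where rounding enters.

\begin{claim}\label{cl:ceil}
We have $2I\ge f\lceil L/d\rceil-4k$.
\end{claim}

\begin{proof}
A \emph{passage} is a bottom corner of~$\Sigma$ with a side corner next to it on both sides. It is \emph{critical} if its vertex has $m(v)\ge2$. There are at most $\sum_{m(v)\ge2}m(v)\le2I$ critical passages. At a non-critical passage, the vertex has exactly four corners, and the fourth is a top corner. In particular, every passage of height~$1$ is critical.

The orientation of~$\Sigma$ distinguishes left from right. A \emph{row} is a sequence of passages $P_1,\dots,P_i$ such that the face~$Z_l$ to the right of~$P_l$ is the face to the left of~$P_{l+1}$ for all $l<i$. Suppose that no passage in a row is critical. Then the bottom corner~$P'_l$ of~$Z_l$ lies between the two squares whose top corners are opposite $P_l$ and~$P_{l+1}$. Hence $P_1',\dots,P_{i-1}'$ is a row, one level lower. Moreover, $P'_l$ determines~$P_l$: it is the corner that meets the left side corner of~$Z_l$ along its ascending half-edge.

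Let $D$ be a disc with $k_D$ ridges on its boundary. Any $d$ consecutive corners of~$D$ form a row of height~$d$, provided none of the $d+1$ adjacent edges is a ridge. There are at least $L-(d+1)k_D$ such starting rows. Descend from one of them. The row at height~$j$ has $j$~members, so we meet a critical passage~$P$ at height~$1$ at the latest.

Going back up, $P$ determines a corner of a disc, and this corner belongs to the starting row. So $P$ determines~$D$, and it arises from at most $d$ starting rows. Thus $D$ accounts for at least
\[ \Bigl\lceil\frac{L-(d+1)k_D}{d}\Bigr\rceil\ge\Bigl\lceil\frac Ld\Bigr\rceil-2k_D \]
critical passages, and different discs account for different ones. Finally, $\sum_Dk_D=2k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Claims~\ref{cl:euler} and~\ref{cl:linear} give
\[ -\chi(\Sigma)\ge2I\theta+\frac{fL}g-f-k\Bigl(\frac2q+\frac{2(d+1)}g\Bigr). \]
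We have $\theta\ge0$, and $\lceil L/d\rceil=L/d+1-1/d$ by~(e). So Claim~\ref{cl:ceil} yields
\[ -\chi(\Sigma)\ge f\Theta-k\Bigl(4\theta+\frac2q+\frac{2(d+1)}g\Bigr)\ge f\Theta-2k. \]
Since $\Theta\ge L/(3d)-1\ge L/(4d)$, inequality~\eqref{eq:ridges} gives $k\le n^-\Theta$. Hence $-\chi(\Sigma)\ge(n^+-n^-)\Theta$, and Lemma~\ref{lem:diagrams} applies.
\end{proof}

\section{Construction of the relators}\label{sec:constr}

We need a word that satisfies the hypotheses of Proposition~\ref{prop:lower} and also bounds a fatgraph with edges of length~$d$ and vertices of valence~$q$. We first construct a family of words with the required local structure, and then merge it into one word.

\subsection{Systems, gluing patterns and twists}

\begin{setup}
A \emph{system} is a finite family of cyclically reduced cyclic words. Let $\Omega$ be its set of corners, and let $\rho$ be the permutation sending each corner to the next one. For $p\in\Omega$, let $\ell(p)$ be the letter following~$p$, and let $w_p$ be the word of length~$d$ following~$p$.
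\end{setup}

\begin{defn}[gluing pattern]
A \emph{gluing pattern} is a sequence of permutations $\pi_1,\dots,\pi_m$ of~$\Omega$ with the following property. For each~$p$, the list $\pi_1p,\dots,\pi_mp$ consists of the corners preceded by~$w_p^{-1}$, each appearing equally often.
\end{defn}

\begin{lemma}\label{lem:surface}
Suppose that a single word~$s$ has a gluing pattern with $\pi_j^q=1$ for all~$j$. Then $s\in F'$ and
\[ 4\scl(s)\le\frac{2|s|}d\Bigl(\frac12-\frac1q\Bigr). \]
\end{lemma}

\begin{proof}
Take one vertex for each cycle of each~$\pi_j$. Its corners are the elements of the cycle. Between the corners $p$ and~$\pi_jp$ put a half-edge labelled~$w_p$, and say that it has \emph{type} $(p,\rho^{-d}\pi_jp)$.

Let $o(w)$ be the number of occurrences of~$w$. The permutation $\rho^{-d}\pi_1$ shows that $o(w)=o(w^{-1})$ for $|w|=d$. If $w_{p'}=w_p^{-1}$, there are therefore $m/o(w_p)$ half-edges of type $(p,p')$ and equally many of type $(p',p)$. Glue them in pairs to form edges labelled~$w_p$.

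The boundary of the resulting fatgraph~$Y$ runs from a corner~$p$ to a corner~$\rho^dp$ while spelling~$w_p$. So $Y$ bounds~$s$ with degree~$md$, and in particular $s\in F'$. It has $m|s|/2$ edges and at least $m|s|/q$ vertices. Now apply Proposition~\ref{prop:scl}.
\end{proof}

For a system with language~$\Lc$, let $\mathcal F$ be the free group generated by symbols $[xy]$, for the two-letter words $xy\in\Lc$, subject only to $[y^{-1}x^{-1}]=[xy]^{-1}$. Thus its generators are the oriented edges of~$W$.

A right action of~$\mathcal F$ on a finite set~$V$ defines a new system, the \emph{twist}. Its letters are the pairs $(x,v)$, with $(x,v)^{-1}=(x^{-1},v)$. Its words are all lifts of the old words, where $(x,v)$ is followed by $(y,v[xy])$ whenever $x$ is followed by~$y$. Its set of corners is $\Omega\times V$. The following facts are immediate from the definition.
\begin{itemize}
\item Each non-empty word of~$\Lc$ has $|V|$ lifts. Each lift has the same number of occurrences and the same extension graph as the original.
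\item The new Whitehead graph is the covering of~$W$ defined by the action. A cycle in it gives a cyclically reduced word in~$\mathcal F$ of the same length that has a fixed point in~$V$.
\item A gluing pattern lifts to the gluing pattern
\begin{equation}\label{eq:lift}
\tilde\pi_j(p,v)=\bigl(\pi_jp,\;v\,[\ell(p)^{-1}\ell(\pi_jp)]\bigr).
\end{equation}
\end{itemize}
Suppose that the words are loops in a graph whose edges are the letters. Then lifting them to a finite covering of that graph is a special case of a twist.

\subsection{Large extension graphs}

Call a system \emph{$d$-paired} if every word of length~$d$ in~$\Lc$ occurs exactly once, and no word of length $d+1$ occurs together with its inverse. Then $w_{\sigma p}=w_p^{-1}$ defines an involution~$\sigma$ of~$\Omega$. Call such a system \emph{dyadic} if $|\Omega|$ is a power of~$2$ and $\langle\rho,\sigma\rangle$ is a $2$-group.

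Both properties survive twisting by the regular action of a finite $2$-group~$Q$. Indeed, the new permutations lie in the wreath product of~$Q$ with $\langle\rho,\sigma\rangle$.

\begin{lemma}\label{lem:paired}
For all $d,g\ge1$ there is a dyadic $d$-paired system in which $E(w)$ has girth at least~$g$ whenever $1\le|w|\le d-1$.
\end{lemma}

\begin{proof}
For $d=1$ take the single word $[a,b]$. Suppose that we have such a system for~$d$. Free groups are residually $2$-groups. So after a twist by a $2$-group we may assume that $W$ is bipartite and has girth at least~$g$. Write $\varepsilon(x)=\pm1$ for the side of~$W$ that contains the letter~$x$.

Let $Q=(\Z/4)^S$, and write $\hat x\in Q$ for the image of a letter~$x$. We define a new system on the letters $z_h^{\pm1}$, for $h\in Q$. Its corners are the pairs $(p,h)\in\Omega\times Q$. The corner $(p,h)$ is followed by the letter $z_h^{\varepsilon(\ell(p))}$ and then by the corner $(\rho p,h+\widehat{\ell(p)})$.

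If $\ell(p)=x$, then $x^{-1}$ and $\ell(\rho p)$ are adjacent in~$W$. So the two letters following $(p,h)$ are
\[ z_h^{\varepsilon(x)}\,z_{h+\hat x}^{-\varepsilon(x^{-1})}. \]
This word is reduced, and it determines $(h,x)$. Its inverse is the word belonging to $(h+\hat x,x^{-1})$. Hence, for $j\ge1$, the new words of length $j+1$ correspond bijectively to the paths in the Cayley graph of~$Q$ labelled by old words of length~$j$. This correspondence respects subwords, inversion and numbers of occurrences.

It follows that the new system is $(d+1)$-paired. It is dyadic by the wreath product argument. The extension graphs of new words of length $2,\dots,d$ are those of old words of length $1,\dots,d-1$. Finally, $E(z_h)\cong W$.
\end{proof}

\subsection{A common subword}

To merge the words later, we make them share a subword.

\begin{lemma}\label{lem:glue}
Let $d\equiv7\bmod8$ be prime and let $g\ge1$. There is a system $R_1,\dots,R_m$ with $m\ge2$ and the following properties.
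\begin{enumerate}
\item The number $|\Omega|$ is a power of~$2$, and $|R_i|\ge4d^2$ for all~$i$.
\item No word of length $d+1$ occurs together with its inverse, and $E(w)$ has girth at least~$g$ whenever $1\le|w|\le d-1$.
\item There is a word~$\omega$ of length $2d-1$ that occurs exactly once in each~$R_i$. Every repeated occurrence of a word of length greater than~$d$ lies inside one of these occurrences of~$\omega$.
\item Some generator has non-zero exponent sum in~$R_1$.
\item There is a gluing pattern whose permutations have order prime to~$d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the system of Lemma~\ref{lem:paired}. Put $F_0=F$ and $F_{i+1}=F_i^2[F_i,F_i]$; these subgroups have trivial intersection. Lift the system to the covering of the rose that corresponds to~$F_i$, for large~$i$. This graph has girth greater than~$2d$. Every lifted word is non-zero in its first homology, because an element of $F_j\setminus F_{j+1}$ is non-zero in $H_1(F_j;\Z)$.

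Choose an integral cohomology class that is non-zero on each word. Lift again to the associated $\Z/2^k$-covering~$\Gamma$. As $k$ grows, the number~$m$ of words and the number of corners at each vertex stay bounded, while the lengths of the words tend to infinity. For large~$k$ we can therefore choose a subpath~$\omega_i$ of length $2d-1$ in each word~$R_i$, so that these paths are embedded and pairwise vertex-disjoint.

The system is still dyadic and $d$-paired, and we may assume~(1). In a paired system each letter occurs as often as its inverse. Since $R_1$ is not null-homologous, we have $m\ge2$.

Now identify $\omega_1,\dots,\omega_m$ to a single path~$\omega$, and use the edges of the quotient graph as letters. The quotient map is an immersion, and it is injective on first homology. This gives~(4).

Two distinct paths in~$\Gamma$ have the same image only if they are corresponding subpaths of two of the~$\omega_i$. This gives (3) and the first part of~(2). It also shows that extension graphs change only for subwords of~$\omega^{\pm1}$. For such a subword, $m$ old extension graphs are glued along a common vertex or a common edge. So the girth remains at least~$g$.

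For (5), let $\pi=\rho^d\sigma$, with $\sigma$ taken before the identification. Its cycles have lengths that are powers of~$2$, and each cycle stays at one vertex of~$\Gamma$. Let $p_i$ be the corner at which $\omega_i$ starts, with $i\in\Z/m$. After the identification, the classes of corners with the same word~$w_p$ are singletons, except for
\[ \{\rho^ap_i\mid i\in\Z/m\}\quad\text{and}\quad\{\sigma\rho^ap_i\mid i\in\Z/m\}\qquad(0\le a<d). \]
For $j\in\Z/m$, let $\kappa_j$ act on each of these classes by $i\mapsto j-i$, and trivially elsewhere. Then the permutations $\pi_j=\pi\kappa_j$ form a gluing pattern.

The corners $\rho^ap_i$ and $\sigma\rho^ap_i$ lie at the vertices of~$\omega_i$ numbered $a$ and $a+d$. Hence all the corners in these classes belong to different cycles of~$\pi$. Each cycle of~$\pi_j$ is therefore a cycle of~$\pi$ or a union of two such cycles. Its length has the form $2^a$ or $2^a+2^b$. Modulo~$d$, the number $2$ is a square and $-1$ is not, so these lengths are prime to~$d$.
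\end{proof}

\subsection{Closing up the vertices}

Take the system of Lemma~\ref{lem:glue}. Write each $R_i=x_1\cdots x_l$ so that it begins with~$\omega$, and put
\[ A_i=[x_1x_2][x_2x_3]\cdots[x_lx_1]\in\mathcal F. \]

\begin{lemma}\label{lem:cover}
For arbitrarily large~$q$ there is an action of~$\mathcal F$ on a finite set~$V_0$ with the following properties.
\begin{enumerate}
\item The number $|V_0|$ is prime to~$d$.
\item No non-empty reduced word of length less than~$q$ has a fixed point.
\item The lifted permutations~\eqref{eq:lift} satisfy $\tilde\pi_j^{\,q}=1$.
\item The subgroup $\langle A_1,A_2\rangle$ acts transitively.
\end{enumerate}
\end{lemma}

We use the following facts about a group~$\Lambda$ with a finite $C'(1/8)$ presentation.
\begin{itemize}
\item A non-empty reduced word that is trivial in~$\Lambda$ is at least as long as the shortest relator. This follows from Greendlinger's lemma \cite[Section~V.4]{lyndonschupp}.
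\item Every non-trivial torsion element is conjugate to a power of the root of a relator that is a proper power \cite[Section~V.10]{lyndonschupp}.
\item The group $\Lambda$ embeds in some $\mathrm{GL}_n(\Z)$. Indeed, it is hyperbolic and cubulated~\cite{Wise}, hence virtually special~\cite{Agol}, hence linear over~$\Z$~\cite{HW}.
\end{itemize}

\begin{proof}
Let $q_0$ be the least common multiple of the orders of the~$\pi_j$. Let $q=2^hq_0$ with $h\ge5$, so that $q$ is prime to~$d$. We define a quotient~$\Lambda$ of~$\mathcal F$ by two kinds of relators.

The relators of the first kind are
\[ \prod_{i=0}^{q-1}\bigl[\ell(\pi_j^ip)^{-1}\ell(\pi_j^{i+1}p)\bigr]\qquad(p\in\Omega,\ 1\le j\le m). \]
They are cyclically reduced. To see this, note that the words $\ell(\pi_j^{-1}p)^{-1}w_p$ and $w_p^{-1}\ell(\pi_jp)$ both occur. They are not inverse to each other, so $\ell(\pi_j^{-1}p)\ne\ell(\pi_jp)$. All relators of the first kind have length~$q$ and period~$q_0$. Thus pieces between them are shorter than~$q_0$.

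The relators of the second kind follow Rips~\cite{Rips}. Let $y_1,y_2,\dots$ be the basis of~$\mathcal F$. For a large integer~$K$, take the cyclic reductions of
\[ y_i\prod_{k=iK}^{(i+1)K-1}A_1^kA_2. \]
A positive word in $A_1,A_2$ records a concatenation of copies of $R_1$ and~$R_2$. Every subword of length $d+1$ of such a concatenation occurs in the system. By Lemma~\ref{lem:glue}.2, such a positive word has no subword of length~$d$ in common with the inverse of another. In particular, cyclic reduction removes a bounded number of letters.

By Lemma~\ref{lem:glue}.3, each of $R_1,R_2$ contains a word of length $d+1$ that occurs nowhere else. So if a common subword of two positive words contains a whole block~$A_i$, it respects their block decompositions. A subword $A_2A_1^kA_2$ then determines its location in the relators. Hence pieces between relators of the second kind have length~$O(K)$. These relators have length at least~$K^2$ for large~$K$, and they are not proper powers.

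Consecutive generators in a relator of the first kind have the form $[xy][y^{-1}z]$. In a relator of the second kind they have the form $[xy][yz]$, with at most two exceptions. Both forms are preserved by inversion. So pieces between the two kinds have length at most~$3$.

For large~$K$, the presentation therefore satisfies~$C'(1/8)$, and all relators have length at least~$q$. Every non-empty reduced word of length less than~$q$ is non-trivial in~$\Lambda$. If it has finite order, this order divides~$q$.

Embed $\Lambda$ in $\mathrm{GL}_n(\Z)$, and let $Q$ be its image modulo a large power of~$2$. The short words of finite order keep their order in~$Q$. The short words of infinite order have even order in~$Q$, because the kernel of $\mathrm{GL}_n(\Z/2^k)\to\mathrm{GL}_n(\Z/2)$ is a $2$-group. So no short word is conjugate into a Sylow $d$-subgroup~$P$ of~$Q$. Put $V_0=P\backslash Q$. This gives (1) and~(2). The relators of the first kind give~(3). Those of the second kind show that $A_1,A_2$ generate~$\Lambda$, which gives~(4).
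\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Choose a prime $d\equiv7\bmod8$ with $d>N$, and an integer $g\ge3d$. Take the system of Lemma~\ref{lem:glue}, and take $q$ and $V_0$ from Lemma~\ref{lem:cover}. We choose $d$, $g$ and $q$ so large, in this order, that
\begin{equation}\label{eq:choice}
2\Bigl(1-\frac1d\Bigr)\Bigl(\frac12-\frac1q-\frac dg\Bigr)>1-\epsilon.
\end{equation}

\emph{Adjusting the length.} By Lemma~\ref{lem:glue}.4 there is a homomorphism $\psi$ from the free group on the letters to~$\Z$ with $\psi(R_1)\ne0$. Let $[xy]$ act on $\Z/k$ by adding $\psi(x)+\psi(y)$. Closed paths in~$W$ then act trivially, and $A_1$ acts by adding $2\psi(R_1)$. By Dirichlet's theorem we can choose an arbitrarily large prime~$k$ with
\[ N\cdot|\Omega|\cdot|V_0|\cdot k\equiv1\bmod d. \]
Put $V=V_0\times\Z/k$. For large~$k$, the subgroup $\langle A_1,A_2\rangle$ is transitive on both factors, and their sizes are coprime. So it is transitive on~$V$. The twist by~$V$ has a Whitehead graph of girth at least~$q$, and it has a gluing pattern with $\tilde\pi_j^{\,q}=1$.

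\emph{Merging the words.} Form the directed graph on~$V$ with an edge from $v$ to~$vA_i$ for all $v$ and~$i$. Label this edge by the lift of~$R_i$ whose first letter has second coordinate~$v$. The graph is connected, and every vertex has in-degree and out-degree~$m$. Let $s$ be the concatenation of the labels along an Eulerian circuit.

All the labels leaving a vertex~$v$ begin with the same lift of~$\omega$, which has length $2d-1$. Hence every word of length~$2d$ occurs in~$s$ exactly as often as in the twisted system. So $s$ is cyclically reduced and inherits the following properties.
\begin{itemize}
\item It satisfies conditions (a), (c) and~(d) of Proposition~\ref{prop:lower}.
\item It satisfies~(b), since the proportion of repeated occurrences is $m(d-1)/|\Omega|\le1/(4d)$.
\item It has a gluing pattern whose permutations have order dividing~$q$. To obtain it, identify the corners of~$s$ with those of the twist so as to preserve the $d$~letters on either side.
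\item No word of length~$2d$ occurs in it twice.
\end{itemize}
Moreover $|s|=|\Omega|\,|V|$, so $L=N|s|$ satisfies~(e). By~(a) and the last property, $s$ is not a proper power and all its pieces are shorter than~$2d$. Thus $s$ satisfies~$C'(1/M)$ when $k$ is large.

\emph{Conclusion.} Let $r=s^N$. Lemma~\ref{lem:surface} shows that $s$ lies in the commutator subgroup and that
\[ 4\scl(r)=4N\scl(s)\le\frac{2L}d\Bigl(\frac12-\frac1q\Bigr). \]
Proposition~\ref{prop:lower} and~\eqref{eq:choice} now give
\[ \|G_r\|\ge4\scl(r)+2\Bigl(1-\frac1d\Bigr)\Bigl(\frac12-\frac1q-\frac dg\Bigr)-2>4\scl(r)-1-\epsilon. \]
This proves Theorem~\ref{thm:B}.\qed

\end{document}
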